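\documentclass{amsproc}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP}
\newcommand{\Fl}{\mathcal F\ell}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Classification of all $8$-dimensional complex projective towers]{Classification of all $8$-dimensional complex projective towers and the failure of homotopical rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all $8$-dimensional complex projective towers up to diffeomorphism, homeomorphism and homotopy equivalence. The first two classifications agree. They are given by the cohomology ring, the first Pontryagin class and the Atiyah--Rees invariant of the last bundle, together with the cohomology of the last base when this invariant is nonzero. The third is strictly coarser: there are $8$-dimensional towers which are homotopy equivalent but not homeomorphic. We also determine which towers are characterized by their cohomology rings.
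\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{$\CP$-tower} of \emph{type} $(n_1,\dots,n_m)$ is a sequence
\[
C_m\longrightarrow C_{m-1}\longrightarrow\cdots\longrightarrow C_1\longrightarrow C_0=\{\text{a point}\}
\]
in which $C_i$ is the projectivization of a complex vector bundle of rank $n_i+1\ge2$ over $C_{i-1}$. We use the same name for the manifold $C_m$. Bott manifolds, generalized Bott manifolds and the flag manifolds $\Fl(\C^n)$ are examples. The $4$-dimensional towers are $\CP^2$ and the Hirzebruch surfaces $H_0=\CP^1\times\CP^1$ and $H_1=\CP^2\#\overline{\CP^2}$.

Much is known when the bundles split. Cohomology ring isomorphisms between Bott manifolds preserve Pontryagin classes \cite{CMM}, and are in fact induced by diffeomorphisms \cite{CHJ}. Generalized Bott manifolds with two stages are determined by their cohomology rings \cite{CMS}.

General towers were studied by Kuroki and Suh \cite{KS,KS6,KS8}, who proved that the ring determines the diffeomorphism type up to dimension $6$. In dimension $8$ they considered $\CP^1$-bundles over $\CP^3$. There are two rank $2$ bundles over $\CP^3$ with $c_1=0$ and $c_2=u$, separated by the invariant $\alpha\in\Z_2$ of Atiyah and Rees \cite{AR}. Kuroki and Suh showed that their projectivizations $M_0(u)$ and $M_1(u)$ have different groups $\pi_6$ if $12$ divides $u(u+1)$. (An early preprint version of \cite{KS} announces a classification for all $u$; the version cited here has this hypothesis.) For the towers they classified, the homotopy type determines the diffeomorphism type. Recently Fu, Gong, Ivanov and Li \cite{FGIL} disproved cohomological rigidity for toric manifolds. They did so by distinguishing the homotopy types of certain projectivized sums of two line bundles over $6$-manifolds.

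In this paper we treat all $8$-dimensional towers, of every type. Call a tower \emph{ruled} if its last fibre is $\CP^1$. An $8$-dimensional ruled tower is $M=P(\xi)\to X$, where $\xi$ has rank $2$ and $\dim X=6$. If $M$ is spin, there is exactly one other bundle $\xi^\tau$ with the Chern classes of $\xi$. The two are separated by the Atiyah--Rees invariant, a mod $2$ index on $X$ recalled in Section~\ref{s2}, and we put $\alpha(M)=\alpha(\xi)$. For towers which are not spin or not ruled we put $\alpha(M)=0$. A priori $\alpha(M)$ depends on the tower structure.

\begin{theorem}\label{main}
For $8$-dimensional $\CP$-towers $M$ and $M'$ the following are equivalent.
\begin{enumerate}
\item $M$ and $M'$ are diffeomorphic.
\item $M$ and $M'$ are homeomorphic.
\item $\alpha(M)=\alpha(M')$, and there is a graded ring isomorphism $\varphi\colon H^*(M')\to H^*(M)$ with $\varphi(p_1(M'))=p_1(M)$ which, if $\alpha(M)=1$, maps $H^*(X')$ onto $H^*(X)$. Here $X$ and $X'$ are the last bases.
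\end{enumerate}
\end{theorem}

The condition on $p_1$ is automatic except in one family. Let $Y$ be $\CP^2$, $H_0$ or $H_1$, with orientation class $\omega$. Let $\beta_n$ be the $SU(2)$-bundle over $Y$ with $c_2=n\omega$, and let $a\in H^2(P(\beta_n))$ be the tautological class. For $n'\equiv n\pmod 8$ there is a unique rank $2$ bundle over $P(\beta_n)$ with $c_1=a$ and $c_2=\frac14(n'-n)\omega$. Denote its projectivization by $Z_Y(n,n')$. We shall see that
\begin{equation}\label{p1Z}
H^*(Z_Y(n,n'))\cong H^*(Z_Y(n',n)),\qquad p_1(Z_Y(n,n'))=(3\sign Y-4n-n')\,\omega .
\end{equation}

\begin{corollary}\label{rigid}
An $8$-dimensional $\CP$-tower fails to be determined among $\CP$-towers by its cohomology ring if and only if it is diffeomorphic to one of the following:
\begin{itemize}
\item a spin ruled tower;
\item $Z_Y(n,n')$, where $n'\ne n$, and also $n'\neq-n$ if $Y\ne\CP^2$.
\end{itemize}
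\end{corollary}

Our second theorem is the homotopy classification.

\begin{theorem}\label{main2}
Homotopy equivalence of $8$-dimensional $\CP$-towers is the equivalence relation generated by diffeomorphism and the following two moves.
\begin{itemize}
\item[(T)] Replace a spin ruled tower $P(\xi)\to X$ by $P(\xi^\tau)$, provided that some $h\in H^2(X;\Z_2)$ satisfies $h^2=0$ and $h\,c_2(\xi)\ne0$.
\item[(E)] Replace $Z_Y(n,n')$ by $Z_Y(n',n)$, provided that $Y\ne H_0$, or $n$ is odd, or $n\equiv n'\pmod{16}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{examples}
\begin{enumerate}
\item There is a $\CP$-tower which is homotopy equivalent, but not homeomorphic, to $\Fl(\C^3)\times\CP^1$.
\item The towers $Z_{\CP^2}(0,8)$ and $Z_{\CP^2}(8,0)$ are homotopy equivalent. Their classes $p_1$ have divisibilities $5$ and $29$.
\item For every $u\in\Z$, the towers $M_0(u)$ and $M_1(u)$ are not homotopy equivalent.
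\end{enumerate}
\end{corollary}

Thus $8$ is the lowest dimension in which homotopical rigidity fails for $\CP$-towers. Part (3) removes the divisibility hypothesis of Kuroki and Suh.

The paper is organized as follows. Section~\ref{s2} collects facts on bundles of rank $2$. In Section~\ref{s3} we compare two $\CP^1$-bundle structures on one cohomology ring and apply the result in dimension $6$. Section~\ref{s4} describes all cohomology isomorphisms in dimension $8$. Theorem~\ref{main} is proved in Section~\ref{s5}, and Theorem~\ref{main2} in Section~\ref{s6}.

\section{Some preliminaries}\label{s2}

Cohomology has integer coefficients unless others are indicated, and $L_v$ is the line bundle with $c_1=v$. If $\xi\to X$ has rank $k$ and $y$ is the first Chern class of the tautological line bundle, then
\[
H^*(P(\xi))=H^*(X)[y]/(y^k-c_1y^{k-1}+\dots+(-1)^kc_k).
\]
For $k=2$ the pull-back of $\xi$ is $L_y\oplus L_{c_1-y}$, and
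\begin{equation}\label{char}
w_2(P(\xi))=w_2(X)+c_1,\qquad p_1(P(\xi))=p_1(X)+(2y-c_1)^2 .
\end{equation}
The cohomology ring of a tower is generated in degree $2$. It therefore determines the Steenrod squares and $w_2$.

An \emph{even complex} is a simply connected finite complex $Z$ with cells in even dimensions only. Towers are homotopy equivalent to even complexes. We write $Z^\circ$ for the $6$-skeleton. For an even complex, $K^{-1}(Z)=0$ and $\ch$ is injective on $K(Z)$. Hence bundles of rank $k$ are determined by their Chern classes if $2k\ge\dim Z$, and isomorphisms between them are unique up to homotopy if $2k>\dim Z$. If $H^*(Z)$ is generated in degree $2$, then line bundles generate $K(Z)$ additively.

Every cohomology ring isomorphism between towers of dimension at most $4$ is induced by a diffeomorphism (see \cite{CHJ} for $H_0$ and $H_1$). In dimension $6$ we use the following theorem.

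\begin{theorem}[Wall, Jupp, \v Zubr \cite{Wa,Ju,Zu}]\label{WJ}
Let $X,X'$ be closed simply connected smooth $6$-manifolds with no odd cohomology. Every graded ring isomorphism $H^*(X')\to H^*(X)$ preserving $w_2$ and $p_1$ is induced by a diffeomorphism.
\end{theorem}

For $l\in H^2(Z)$, let $G_l(Z)$ be the Grothendieck group of complex vector bundles with a nondegenerate skew form with values in $L_l$. This is a twisted form of $KSp(Z)$, isomorphic to $\widetilde{KO}{}^6$ of the Thom space of $L_l$; see \cite{Zi}. A rank $2$ bundle with $c_1=l$ defines an element of $G_l(Z)$. The hyperbolic map is
\[
\hyp_l\colon K(Z)\to G_l(Z),\qquad E\mapsto E\oplus(E^*\otimes L_l).
\]
It satisfies $\hyp_l(E^*L_l)=\hyp_l(E)$. Tensoring with $L_v$ sends $\hyp_l(E)$ to $\hyp_{l+2v}(EL_v)$.

\begin{lemma}\label{G}
Let $Z$ be an even complex of dimension at most $6$.
\begin{enumerate}
\item Rank $2$ bundles with $c_1=l$ correspond bijectively to elements of rank $2$ in $G_l(Z)$.
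\item The elements of $G_l(Z)$ with rank $0$ and $c_2=0$ form the group
\[
H^6(Z;\Z_2)/(\Sq^2+l)H^4(Z;\Z_2).
\]
If $\kappa\in K(Z)$ has $\ch\kappa=u\in H^6(Z)$, then $\hyp_l(\kappa)$ is the class of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $BSp(1)\to BSp$ is $7$-connected. For (2), use the Atiyah--Hirzebruch spectral sequence. The nonzero groups $\pi_i(BSp)$ with $i\le6$ are $\Z,\Z_2,\Z_2$ for $i=4,5,6$. The only differential into $H^6(Z;\pi_6)$ comes from $H^4(Z;\pi_5)$. It is $\Sq^2$ on the Thom space, hence $\Sq^2+l$ on $Z$. Finally, $\pi_6(BU)\to\pi_6(BSp)$ is onto.
\end{proof}

Let $\xi_0$ be the nontrivial $SU(2)$-bundle over $S^6$. It is the pull-back of the tautological bundle $\gamma\to S^4$ by $\eta^2$, where $\eta$ denotes the Hopf map. For a rank $2$ bundle $\xi$ over a $6$-dimensional tower $X$, the \emph{twist} $\xi^\tau$ is the pull-back of $\xi\vee\xi_0$ under the pinch map $X\to X\vee S^6$. Thus $\xi^\tau-\xi\in G_l(X)$ is the top cohomology class, where $l=c_1(\xi)$. The rings of $P(\xi)$ and $P(\xi^\tau)$ have the same presentation. We call the resulting isomorphism \emph{the identity}; it preserves $p_1$.

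If $l\equiv w_2(X)$, integration gives a homomorphism $G_l(X)\to KO_{10}=\Z_2$, and $\alpha(\xi)$ is the image of $\xi$. This definition applies to any closed simply connected $6$-manifold. By \cite{AS}, $\alpha(\xi)$ is the parity of the complex dimension of the kernel of the half Dirac operator on $S\otimes\xi$. Here $S$ is the spinor bundle of the spin$^c$ structure with determinant $L_{-l}$. Tensoring $\xi$ with a line bundle does not change this operator, and so does not change $\alpha$. Moreover $\alpha(\xi_0)=1$, and $\alpha(\xi)=0$ if $(X,\xi)$ bounds a pair which also satisfies $c_1\equiv w_2$. Lemma~\ref{G} and Wu's formula now give the following known result \cite{AR,BP}.

\begin{lemma}\label{two}
Every rank $2$ bundle over $X$ with the Chern classes of $\xi$ is isomorphic to $\xi$ or $\xi^\tau$. If $P(\xi)$ is not spin, then $\xi^\tau\cong\xi$. If it is spin, then $\alpha(\xi^\tau)=\alpha(\xi)+1$.
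\end{lemma}

\begin{lemma}\label{base}
Let $\xi\to X$ and $\xi'\to X'$ be bundles of rank $k$ over towers. Let $\varphi\colon H^*(P(\xi'))\to H^*(P(\xi))$ be an isomorphism which restricts to $g^*$ for a diffeomorphism $g\colon X\to X'$.
\begin{enumerate}
\item If $2k\ge\dim X$, then $\varphi$ is induced by a diffeomorphism.
\item If $k=2$ and $\dim X=6$, there is an isomorphism of bundles from $P(\xi)$ or $P(\xi^\tau)$ to $P(\xi')$, covering $g$, under which $\varphi$ becomes the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\varphi(y')=\pm y+v$ with $v\in H^2(X)$. Dualizing $\xi'$ or tensoring it with a line bundle does not change $P(\xi')$, so we may assume $\varphi(y')=y$. Then $c(g^*\xi')=c(\xi)$, and the assertions follow from the facts above.
\end{proof}

\begin{lemma}\label{product}
Let $A=\Z[x,y]/(x^{j+1},\,y^{k+1}-c_1xy^k+c_2x^2y^{k-1}-\cdots)$, and let $v\in A^2\setminus\Z x$ satisfy $v^{k+1}=0$. Assume that $x,v$ is a basis of $A^2$, or that $j\ge2$ and $k\le2$. Then $v$ is a multiple of $y-ix$ for an integer $i$, and $1+c_1x+\dots=(1+ix)^{k+1}$ in $A$.

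In particular, if such a ring with $k=1$ and $j\geq2$ is the ring of a tower of type $(1,j)$, then that tower is the trivial bundle $\CP^1\times\CP^j$.
\end{lemma}
\begin{proof}
The class $v$ is proportional to $y-ix$ with $i$ rational. Comparing $(y-ix)^{k+1}$ with the relation gives the formula. If $x,v$ is a basis, then $i\in\Z$. In the other case $(k+1)i$ and $\binom{k+1}2i^2$ are integers, so again $i\in\Z$.

For the last statement, apply this to the generator $t$ of $H^2(\CP^1)$. We find that $t,x$ is a basis. Now apply it to the tower of type $(1,j)$, with $v=x$.
\end{proof}

\section{Rulings and $6$-dimensional $\CP$-towers}\label{s3}

Let $A$ be the cohomology ring of a tower of dimension $2d$, and put $V=A^2$. A \emph{ruling} of $A$ is a graded subring $B$ such that $A$ is a free $B$-module with basis $1,y$ for some $y\in V$. Then $y^2-c_1y+c_2=0$ with $c_i\in B$. The intersection pairing of $A$ is block triangular, so $B$ satisfies Poincar\'e duality over $\Z$ in dimension $2d-2$.

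Put $r=2y-c_1$, and define $\lambda\colon V\to\Z$ by $\lambda(B^2)=0$ and $\lambda(y)=1$. The pair $(\lambda,r)$ is determined by $B$ up to a common sign, and $r^2\in B$. The substitution $y\mapsto c_1-y$ is a ring involution $s$ of $A$ with fixed ring $B$. It acts by $-1$ on $A^{2d}$, and by the reflection
\[
s(v)=v-\lambda(v)r
\]
on $V$.

Let $Q$ be the kernel of $S^2V\to A^4$. We view its elements as quadratic forms on $\Hom(V,\Z)$, and write $p(\mu,\nu)=p(\mu+\nu)-p(\mu)-p(\nu)$. If $B$ is generated in degree $2$, the relation for $y$ lifts to some $q\in Q$, and
\begin{equation}\label{Q}
Q=\Z q\oplus(Q\cap S^2B^2),\qquad q(\lambda)=1,\qquad p(\lambda,\mu)=p(\lambda)\mu(r)\quad(p\in Q).
\end{equation}

The next lemma uses the linear factors of the form $v\mapsto v^d$. These factors also serve in \cite{FGIL} to recognize the base of a $\CP^1$-bundle.

\begin{lemma}\label{rulings}
Let $d\in\{3,4\}$, and let $B\ne B'$ be rulings of $A$ which are generated in degree $2$. Then one of the following holds.
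\begin{enumerate}
\item[(a)] $\lambda(r')=\lambda'(r)=0$, and $s$ commutes with $s'$.
\item[(b)] $A$ is the ring of the flag bundle $\Fl(\zeta)$ of a rank $3$ bundle $\zeta$ over $\CP^{d-3}$. The rulings $B,B'$ come from its projections to $P(\zeta)$ and $P(\zeta^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $B^2\ne B'^2$, the forms $\lambda,\lambda'$ are independent. Put $k=\lambda(r')$ and $k'=\lambda'(r)$. By \eqref{Q},
\[
k=q'(\lambda,\lambda')=q'(\lambda)k',\qquad k'=q(\lambda')k,
\]
so $|k|=|k'|$.

Let $F(v)=v^d\in A^{2d}\cong\Z$. This is a nonzero form which $s$ and $s'$ negate. Hence every linear form in the orbit of $\lambda$ or $\lambda'$ under $\langle s,s'\rangle$ divides $F$. It follows that a power of $ss'$ preserves both lines $\mathbb Q\lambda$ and $\mathbb Q\lambda'$, so $ss'$ has finite order on the plane they span. There it has determinant $1$ and trace $kk'-2$, and it is not the identity. Thus $0\le kk'\le3$. Therefore $k=k'=0$, which is (a), or $k=k'=\pm1$.

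In the second case choose signs so that $k=k'=-1$. Then $s,s'$ generate the symmetric group $S_3$, whose fixed lattice is $U=\ker\lambda\cap\ker\lambda'$. Also $q(\lambda')=1$.

The map $(\lambda,\lambda')\colon V\to\Z^2$ is onto. Indeed, its image contains $(2,-1)$ and $(-1,2)$, so otherwise $\lambda'-\lambda$ would be divisible by $3$. But $q(\lambda'-\lambda)=3$ is not divisible by $9$. Choose $x_1$ with image $(1,0)$, and put $x_2=sx_1$ and $x_3=s'x_2$. Then $S_3$ permutes the $x_i$, and they generate $V$ together with $U$.

The form $F$ is $\lambda\lambda'(\lambda+\lambda')$ times an invariant form of degree $d-3$. By Poincar\'e duality, $\partial_vF=0$ implies $v=0$, and $\partial_v^2F=0$ implies $v^2=0$. So $U=0$ if $d=3$, while $U=\Z t$ with $t^2=0$ if $d=4$.

An invariant element $z\in A^{2j}$ with $j\ge2$ vanishes. To see this, let $w$ be a polynomial of degree $d-j<3$ in $V$. Then $zw$ is unchanged when $w$ is replaced by its antisymmetrization, and the latter is zero. Hence the elementary symmetric functions of the $x_i$ satisfy $e_1\in U$ and $e_2=e_3=0$. We obtain a surjection $H^*(\Fl(\zeta))\to A$, where $c_1(\zeta)=e_1$. Both rings satisfy Poincar\'e duality in dimension $2d$, so it is an isomorphism. It identifies $s,s'$ with the two simple transpositions.
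\end{proof}

We need the following strengthening of the $6$-dimensional rigidity theorem of Kuroki and Suh.

\begin{proposition}\label{six}
Let $X$ be a $6$-dimensional tower.
\begin{enumerate}
\item Every ruling $B$ of $H^*(X)$ is isomorphic to $H^*(Y)$ for some $Y\in\{S^4,\CP^2,H_0,H_1\}$. Fix such an isomorphism and a generator $y$, and let $\beta\to Y$ have the corresponding Chern classes $c_1,c_2$. Then the resulting isomorphism $H^*(P(\beta))\to H^*(X)$ is induced by a diffeomorphism.
\item Every cohomology ring isomorphism between $6$-dimensional towers is induced by a diffeomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
We claim that every ruling is the ring of such a $Y$, and that
\begin{equation}\label{p1six}
p_1(X)=3\sign(B)\,\omega+r^2,
\end{equation}
where $\omega$ generates $B^4$ and orients $B$. For $X=\CP^3$ we have $B=\Z\oplus\Z x^2$ and $r=\pm2x$, so the claim holds.

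In all other cases $B$ is generated in degree $2$. By Lemma~\ref{product} we may assume that $X$ is ruled. Its own ruling $B_0$ satisfies the claim by \eqref{char}. If $B\ne B_0$, apply Lemma~\ref{rulings}. In case (b), the right side of \eqref{p1six} is $p_1(\Fl(\C^3))$ for both rulings. In case (a), $s$ preserves $B_0$, fixes $r_0$ and negates $r_0\omega_0$. So it negates $\omega_0$. Hence $\sign(B_0)=0$, and the invariant element $r_0^2\in B_0^4$ is zero. By symmetry $\sign(B)=0$ and $r^2=0$. Thus both sides of \eqref{p1six} vanish and $B$ is the ring of $H_0$ or $H_1$. The claim follows.

Theorem~\ref{WJ} now gives (1), and it gives (2) for rings which have a ruling. The remaining towers have type $(1,2)$. For them $Q$ is generated by the square of the generator of the base, and Lemma~\ref{base} applies.
\end{proof}

\section{Cohomology isomorphisms of $8$-dimensional $\CP$-towers}\label{s4}

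We first describe two sources of isomorphisms which do not preserve the last base.

\begin{example}\label{double}
Let $N$ be one of the following manifolds:
\begin{itemize}
\item the flag bundle of a rank $3$ bundle $\zeta$ over $\CP^1$;
\item a fibre product $P(\beta)\times_YP(\beta')$ of $\CP^1$-bundles over $Y\in\{S^4,\CP^2,H_0,H_1\}$, where $c_2(\beta),c_2(\beta')=\pm1$ if $Y=S^4$.
\end{itemize}
It is a ruled tower in two ways, $N=P(\xi_1)\to X_1$ and $N=P(\xi_2)\to X_2$. For a fibre product we take $X_1=P(\beta')$ and $X_2=P(\beta)$, so that $\xi_1$ and $\xi_2$ are the pull-backs of $\beta$ and $\beta'$. Put $N_i=P(\xi_i^\tau)$. The identity identifies the rings of $N$, $N_1$ and $N_2$.

Call $N$ \emph{symmetric} if it is a flag bundle or if $Y=S^4$. In that case its two $\CP^1$-bundle structures are isomorphic. Indeed, $\zeta^*$ is the pull-back of $\zeta$ by a reflection of $\CP^1$, and $\beta'$ is $\beta$ or its pull-back by a reflection of $S^4$. Hence $N_1$ and $N_2$ are also isomorphic as bundles.

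If $N$ is a spin fibre product, then $\alpha(\xi_1)=\alpha(\xi_2)=0$. The reason is that $X_i$ bounds a $D^3$-bundle over $Y$, and $\xi_i$ extends over it.
\end{example}

\begin{example}\label{exchange}
Let $n'-n=4m$ with $m$ even. Put $\kappa=\beta_1-2\in K(Y)$, so that $\ch\kappa=-\omega$. By Lemma~\ref{G},
\begin{equation}\label{xi}
\xi=\hyp_a\bigl(1+\tfrac m2\kappa\bigr)
\end{equation}
is a rank $2$ bundle over $P(\beta_n)$ with $c_1=a$ and $c_2=m\omega$. It is the only one, because $Z_Y(n,n')=P(\xi)$ is not spin. The ring of $P(\xi)$ is
\begin{equation}\label{ring}
H^*(Y)[x,z]/\bigl(xz-m\omega,\ (x+z)^2+n\omega\bigr).
\end{equation}
Here $a=x+z$, and $\xi$ pulls back to $L_x\oplus L_z$.

The class $b=x-z$ satisfies $b^2=-n'\omega$. So \eqref{ring} is also the ring of $Z_Y(n',n)$. In that tower the tautological class of $P(\beta_{n'})$ is $b$, and the last bundle pulls back to $L_x\oplus L_{-z}$. Call this identification $\sigma$. Formula \eqref{p1Z} follows from \eqref{char}. In particular, $\sigma$ preserves $p_1$ only if $n=n'$.

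If $n=n'$, then $\sigma$ is induced by a diffeomorphism; here we also allow $Y=S^4$. Indeed, $\xi=\C\oplus L_a$. Let $P$ be the principal $SU(2)$-bundle of $\beta_n$, and let $T\subset SU(2)$ be a maximal torus. Then $P(\xi)$ is $P\times[0,1]$ with the $T$-orbits collapsed at both ends. The ends are sections dual to $\pm x$ and $\pm z$. Choose a path $j(t)$ in $SU(2)$ which equals $1$ near the first end and equals a fixed element of $N(T)\setminus T$ near the second. The diffeomorphism $(p,t)\mapsto(p\,j(t),t)$ covers the identity of $Y$. It preserves the normal orientation of the first section and reverses that of the second. So it fixes $x$ and negates $z$.
\end{example}

The main result of this section says that there are no other sources. Identifications of ruled towers below are isomorphisms of $\CP^1$-bundles, so they preserve $\alpha$.

\begin{theorem}\label{iso}
Let $\varphi\colon H^*(M')\to H^*(M)$ be an isomorphism between the rings of $8$-dimensional towers. After possibly exchanging the factors of a tower $\CP^1\times\CP^3$, which has $\alpha=0$ in both orders, one of the following holds.
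\begin{enumerate}
\item[(A)] $\varphi$ is induced by a diffeomorphism, and $\alpha(M)=\alpha(M')=0$.
\item[(B)] $M=P(\xi)$ is ruled, $M'$ is $P(\xi)$ or $P(\xi^\tau)$, and $\varphi$ is the identity.
\item[(C)] For a spin manifold $N$ as in Example~\ref{double}, $M$ is $P(\xi_1)$ or $N_1$, and $M'$ is $P(\xi_2)$ or $N_2$. The map $\varphi$ is the identity, and it does not preserve the last base.
\item[(D)] $M=Z_Y(n,n')$ and $M'=Z_Y(n',n)$ with $n\ne n'$, and $\varphi=\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Identify the two rings by $\varphi$. The Betti numbers determine the type up to order, and the rank of $Q$ is the number of fibres $\CP^1$.

\subsection*{CASE I: neither tower is ruled}
Both have the same type, which is $(4)$, $(1,3)$, $(1,1,2)$ or $(2,2)$. The first is trivial. For the next two, $H^2$ of the last base is the smallest direct summand $W\subset V$ with $Q\subset S^2W$. So $\varphi$ preserves it. For type $(2,2)$, suppose that $\varphi$ does not preserve the base. Then Lemma~\ref{product} shows that $M=\CP^2\times\CP^2$, and that $\varphi$ preserves the base once we use the other projection of $M$. In every case Lemma~\ref{base} gives (A).

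\subsection*{CASE II: exactly one tower is ruled}
Say $M=P(\xi)\to X$ is ruled. If $M'$ has type $(1,3)$, it is $\CP^1\times\CP^3$ by Lemma~\ref{product}. We exchange its factors and pass to Case III.

Otherwise $M'$ has type $(1,1,2)$, so neither tower is spin. Then $Q\subset S^2W$ for a direct summand $W$ of rank $2$. Since $q(\lambda)=1$, we have $\lambda(W)=\Z$. After tensoring $\xi$ with a line bundle, $W=\Z y\oplus\Z t$ with $t\in H^2(X)$. By \eqref{Q}, $Q\cap S^2H^2(X)$ has rank $1$. It lies in $\Z t^2$, so $t^2=0$ in $H^*(X)$. Also $q\in S^2W$ gives $c_1(\xi)\in\Z t$ and $c_2(\xi)=0$.

The tower $X$ has type $(1,2)$ or $(2,1)$, and in the latter case it is a product by Lemma~\ref{product}. So $X$ is a $\CP^2$-bundle over $\CP^1$, and $t$ generates the cohomology of the base. By Lemma~\ref{two}, $\xi$ is pulled back from this $\CP^1$. Hence $M$ is a fibre product over $\CP^1$, and it is also a tower of type $(1,1,2)$. Case I gives (A).

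\subsection*{CASE III: both towers are ruled}
Put $B=H^*(X)$ and $B'=H^*(X')$. If $B=B'$, Proposition~\ref{six} and Lemma~\ref{base} give (B). Otherwise apply Lemma~\ref{rulings}. In case (b) the same two results give (C), with $N$ a flag bundle. Such an $N$ is spin, since $c_1$ of its vertical tangent bundle is $\pm2(x_1-x_3)$.

In case (a), put $C=B\cap B'$. We have $r'\in B$ and $r\in B'$, and $r^2,r'^2\in C$. The image of $(\lambda,\lambda')$ has index $[\Z:\lambda'(B^2)]=[\Z:\lambda(B'^2)]$ in $\Z^2$. This index is $1$ or $2$, because $\lambda'(r')=2$.

\textbf{Index $1$.} Choose $y\in B'^2$ and $y'\in B^2$ with $\lambda(y)=\lambda'(y')=1$. Taking $s$-invariants in $A=B'\oplus y'B'$ gives $B=C\oplus y'C$. Likewise $B'=C\oplus yC$. The coefficients $y+sy$ and $y\cdot sy$ of the relation for $y$ lie in $C$, and similarly for $y'$. By Proposition~\ref{six}, $C=H^*(Y)$, $X=P(\beta')$ and $X'=P(\beta)$. So $A$ is the ring of the fibre product $N$. If $Y=S^4$, then $c_2(\beta),c_2(\beta')=\pm1$, since $B$ and $B'$ are generated in degree $2$. Lemma~\ref{base} gives (C) if $N$ is spin. Otherwise it gives (A), by Lemma~\ref{two}.

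\textbf{Index $2$.} Now $B^2=C^2\oplus\Z r'$, so $B=C+r'C$. The sum is direct, because $s'$ acts on the summands by opposite signs. Likewise $B'=C\oplus rC$. By Proposition~\ref{six}, $C=H^*(Y)$, $X=P(\beta_n)$ and $X'=P(\beta_{n'})$. The tautological classes are $a=r'$ and $b=r$.

Since $\lambda'\equiv\lambda\pmod 2$, we can choose $y$ with $\lambda(y)=\lambda'(y)=1$. Then $c_1(\xi)=2y-b=a+t$ with $t\in C^2$, and
\[
4c_2(\xi)=2ta+(t^2+a^2-b^2).
\]
Hence $t$ is divisible by $2$, and after changing $y$ we have $t=0$. Then $c_2(\xi)=m\omega$ with $4m=n'-n$. Wu's formula $\Sq^2c_2=c_1c_2$ gives $ma\omega\equiv0\pmod2$, so $m$ is even. Thus $M=Z_Y(n,n')$, with $x=y$.

The same class $y$ shows that $M'=Z_Y(n',n)$ and $\varphi=\sigma$. If $Y=S^4$, then $n,n'=\pm1$, so $n=n'$. We obtain (A) if $n=n'$, by Example~\ref{exchange}, and (D) otherwise.
\end{proof}

\section{Classification of $8$-dimensional $\CP$-towers up to diffeomorphism}\label{s5}

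To prove Theorem~\ref{main} we must detect the twist without reference to a fibration. We use a mod $2$ index of bundles of skew-Hermitian endomorphisms. The idea comes from the comparison of orientations in gauge theory \cite{JTU} and from the mod $2$ index of adjoint bundles in \cite{DMW}. No results of those papers are needed.

Let $M$ be a closed spin $8$-manifold homotopy equivalent to an even complex. A \emph{relation} on $M$ is a pair of lists $v=(v_1,\dots,v_k)$ and $w=(w_1,\dots,w_k)$ in $H^2(M)$, with $k\ge6$ even, such that $\sum e^{v_i}=\sum e^{w_i}$. Put $E_v=\bigoplus L_{v_i}$. The real vector bundle
\[
\mathfrak u(E_v)=\R^k\oplus\bigoplus_{i<j}\Hom(L_{v_i},L_{v_j})
\]
has a complex structure $J_v$, where $\R^k=\C^{k/2}$. There is a unitary isomorphism $E_v\cong E_w$, unique up to homotopy. It makes $J_v$ and $J_w$ into complex structures on one real bundle.

Two complex structures $J,J'$ on a real bundle have a difference class $d(J,J')\in[M,O/U]=KO^{-2}(M)$. This class is natural, it is additive under direct sums, and $d(J,J'')=d(J,J')+d(J',J'')$. Its complexification is, up to sign and Bott periodicity, the difference of the two complex bundles. Define
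\[
\varepsilon_M(v,w)=\langle d(J_v,J_w),[M]\rangle\in KO_{10}=\Z_2 .
\]

\begin{lemma}\label{top}
If $f\colon M\to M'$ is a homeomorphism, then $\varepsilon_M(f^*v,f^*w)=\varepsilon_{M'}(v,w)$.
\end{lemma}
\begin{proof}
The only nonzero group $\pi_i(TOP/O)$ with $i\le6$ is $\pi_3$, and $M$ has no odd cells. By smoothing theory \cite{KiSi}, $f$ is homotopic to a diffeomorphism $M\#S\to M'$ for some homotopy $8$-sphere $S$. Since $S$ bounds a spin manifold, $f_*[M]=\pm[M']$ in $KO_8(M')$.
\end{proof}

\begin{proposition}\label{jump}
Let $M=P(\xi)\to X$ be a spin ruled tower, and put $M^\tau=P(\xi^\tau)$. Let $(v,w)$ be a relation with $\lambda(w)=(0,\dots,0)$. Then
\[
\varepsilon_{M^\tau}(v,w)-\varepsilon_M(v,w)=
\begin{cases}0&\text{if }\lambda(v)=(0,\dots,0),\\ 1&\text{if }\lambda(v)=(1,-1,0,\dots,0).\end{cases}
\]
\end{proposition}
\begin{proof}
The standard bordism from $X\sqcup S^6$ to $X\#S^6$ is homotopy equivalent to $X\vee S^6$. Projectivize $\xi\vee\xi_0$ over it. This gives a spin bordism $W$ from $M\sqcup P_0$ to $M^\tau$, where $\pi\colon P_0=P(\xi_0)\to S^6$. We have $W\simeq M\cup_{S^2}P_0$. Each $u\in H^2(M)$ extends uniquely to $W$, and it restricts to $\lambda(u)y$ on $P_0$.

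Since $y^2=0$ on $P_0$, the relation holds on $P_0$, and hence on $W$. So the difference class extends over $W$. The required difference is therefore $\varepsilon_{P_0}(\lambda(v)y,\lambda(w)y)$. In the first case it is clearly $0$.

In the second case the two sums of line bundles are $\pi^*(\xi_0\oplus\C^{k-2})$ and $\C^k$. The isomorphism between them can be pulled back from $S^6$. So $J_w$ is pulled back from $S^6$. So is $J_v$, except on the summand
\[
\pi^*\mathfrak u(\xi_0)=\mathfrak u(L_y\oplus L_{-y})=\C\oplus L_{-2y}.
\]
Call its complex structure on this summand $J$. Classes pulled back from $S^6$ integrate to zero, because $P_0$ bounds a spin $D^3$-bundle over $S^6$. Hence we must integrate $d(J\oplus J_{\C^2},\pi^*J_0)$, where $J_0$ is any complex structure on $\mathfrak u(\xi_0)\oplus\R^4$.

We compute over $S^4$. The real bundles $\mathfrak u(\gamma)\oplus\R^4$ and $\gamma\oplus\gamma$ are isomorphic, since both have rank $8$ and $p_1=-4c_2(\gamma)$. This provides a structure $J_0$, and a difference class $d\in KO^{-2}(P(\gamma))$ which pulls back to the class above. Its complexification is $\pm(3+L_{-2y}-2\pi^*\gamma)$.

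Integration along the spin fibres kills classes from the base. It sends $L_{-2y}$ to $\pm\gamma$, the bundle of fibrewise sections of $\mathcal O(1)$. Complexification is injective on $KO^{-4}(S^4)=KSp(S^4)$, so $\pi_!d=\pm\gamma$ in this group. Pulling back by $\eta^2$ gives $\pm\xi_0\in KSp(S^6)$. Its integral is $\alpha(\xi_0)=1$.
\end{proof}

\begin{corollary}\label{nohomeo}
The identity is not induced by a homeomorphism between
\begin{enumerate}
\item $P(\xi)$ and $P(\xi^\tau)$, for any spin ruled tower $P(\xi)$;
\item $N_1$ and $N_2$, for any spin $N$ which is not symmetric.
\end{enumerate}
\end{corollary}
\begin{proof}
Since line bundles generate $K(X)$, there is an isomorphism
\[
\xi\oplus L_{v_3}\oplus\dots\oplus L_{v_k}\cong L_{w_1}\oplus\dots\oplus L_{w_k}
\]
over $X$, with $k\ge6$ even. With $v_1=y$ and $v_2=c_1(\xi)-y$ we get a relation on which $\varepsilon$ changes under the twist. This proves (1).

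For (2), make the same construction with $\beta$ over the tower $Y$. All entries then lie in $H^2(X_2)$. So $\varepsilon_{N_2}(v,w)=\varepsilon_N(v,w)\ne\varepsilon_{N_1}(v,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Let $\varphi$ be induced by a homeomorphism. It preserves $p_1$ by Novikov's theorem, since there is no torsion. Apply Theorem~\ref{iso}. Case (D) cannot occur, and in case (A) there is nothing to prove. In case (B), Lemma~\ref{two} and Corollary~\ref{nohomeo}(1) show that $M$ and $M'$ are isomorphic bundles, so (3) holds.

In case (C), Corollary~\ref{nohomeo}(1) shows that either both towers are twisted or neither is. If $N$ is symmetric, $M$ and $M'$ are then isomorphic bundles. If it is not, neither is twisted by Corollary~\ref{nohomeo}(2), so $\alpha(M)=\alpha(M')=0$. Either way (3) holds.

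$(3)\Rightarrow(1)$. Apply Theorem~\ref{iso} to the given $\varphi$. Again (D) cannot occur and (A) is clear. In case (B), Lemma~\ref{two} and $\alpha(M)=\alpha(M')$ give $M\cong M'$.

In case (C), $\varphi$ does not preserve the base, so $\alpha(M)=\alpha(M')=0$. If $N$ is a fibre product, this forces $M=N=M'$. If $N$ is a flag bundle, then $\alpha(\xi_1)=\alpha(\xi_2)$. So both towers are twisted or neither is, and they are diffeomorphic by symmetry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rigid}]
A spin ruled tower is not diffeomorphic to its twist, since their invariants $\alpha$ differ. The class $\omega$ is primitive in $H^4(Z_Y(n,n'))$. By \eqref{p1Z}, the divisibilities of $p_1$ for $Z_Y(n,n')$ and $Z_Y(n',n)$ agree only if $n=n'$ or $5(n+n')=6\sign Y$. The last equation means that $\sign Y=0$ and $n'=-n$. In that case an orientation-reversing diffeomorphism of $Y$ lifts to a diffeomorphism between the two towers. The converse now follows from Theorem~\ref{iso} and Lemma~\ref{two}.
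\end{proof}

\begin{example}
The condition on the last base in Theorem~\ref{main} is needed. Take $Y=\CP^2$, $\beta=\C^2$ and $\beta'=\C\oplus\mathcal O(1)$. Then $N$ is spin, and $N_1,N_2$ have the same ring, the same $p_1$ and $\alpha=1$. But $X_1$ and $X_2=\CP^2\times\CP^1$ have different rings. So $N$, $N_1$ and $N_2$ are pairwise not homeomorphic.
\end{example}

\section{Homotopical non-rigidity of $8$-dimensional $\CP$-towers}\label{s6}

We now decide which isomorphisms in Theorem~\ref{iso} come from homotopy equivalences. Our obstructions express that a rank $2$ bundle splits into prescribed line bundles, in the same spirit as the strong zero-product pairs of \cite{FGIL}. Since $\ch$ is injective, the action of a map on $K$-theory is determined by its action on cohomology.

We use the following facts \cite{To,Ja}. The group $\pi_6(S^3)=\Z_{12}$ is generated by the Samelson product $\nu'=\langle\iota_3,\iota_3\rangle$. The group $\pi_7(S^3)=\Z_2$ is generated by $\nu'\eta_6=\eta_3\nu_4$. The elements $\eta_3^4$ and $\eta_3\circ\Sigma\nu'$ of $\pi_7(S^3)$ vanish.

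\begin{proposition}\label{T}
Let $M=P(\xi)\to X$ be a spin ruled tower. The identity is induced by a homotopy equivalence $P(\xi^\tau)\to M$ if and only if some $h\in H^2(X;\Z_2)$ satisfies $h^2=0$ and $h\,c_2(\xi)\ne0$.
\end{proposition}
\begin{proof}
Put $l=c_1(\xi)$, so that $l\equiv w_2(X)$.

Suppose that $h$ exists. View it in $H^2(X;\pi_2^s)$, in the spectral sequence for stable cohomotopy. It survives, because $\Sq^2h=0$ and $\pi_5^s=0$. So it is the leading term of some $\theta\in\pi^0_s(X)$. The class $1+\theta$ defines a degree one normal map $g\colon X''\to X$ whose target bundle is the stable normal bundle of $X$.

Changing $\theta$ on the top cell adds a framed $S^3\times S^3$ of Arf invariant one. So we may assume that the surgery obstruction vanishes, and that $g$ is a tangential homotopy equivalence. Then
\[
\alpha(g^*\xi)=\langle(1+\theta)\xi,[X]\rangle=\alpha(\xi)+\langle\theta\,\xi,[X]\rangle .
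\]
The image of $\theta$ in $K(X)$ is torsion, hence zero, so $\theta\cdot\hyp_l(1)=0$. The class $\xi-\hyp_l(1)$ has leading term $\pm c_2(\xi)$ in filtration $4$. Multiplication by $\eta^2$ maps $\pi_4(BSp)$ onto $\pi_6(BSp)$. Therefore $\langle\theta\,\xi,[X]\rangle=\langle h\,c_2(\xi),[X]\rangle=1$.

By Theorem~\ref{WJ} we can compose $g$ with a diffeomorphism to obtain a self-equivalence $g_1$ of $X$ which is the identity on cohomology. By Lemma~\ref{two}, $g_1^*\xi\cong\xi^\tau$. The map $P(\xi^\tau)\to P(\xi)$ covering $g_1$ is the required equivalence.

Suppose that no $h$ exists. Under Poincar\'e duality mod $2$, the map $h\mapsto h^2$ is adjoint to $v\mapsto v^2+lv$. Hence
\begin{equation}\label{noh}
c_2(\xi)\equiv v^2+lv\pmod2\qquad\text{for some }v\in H^2(X).
\end{equation}
After tensoring $\xi$ with $L_v$, we may assume that $c_2(\xi)$ is even. By Lemma~\ref{G} there is then $\mu\in\widetilde K(X)$ with $\xi=\hyp_l(1+\mu)$: first match $c_2$, and then correct $\mu$ on the top cell. Consider
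\begin{equation}\label{obs}
\hyp_l(L_y-1-\mu).
\end{equation}
This element vanishes on $M^\circ$. On $P(\xi^\tau)^\circ$ it is the pull-back of $\xi^\tau-\xi$, that is, of the top class of $X$. The product of that class with $y$ is nonzero. On the other hand the total space is spin, so
\[
y\,(\Sq^2+l)u=(y^2+ly)u=c_2(\xi)u=0\qquad\text{for all }u\in H^4(P(\xi^\tau);\Z_2).
\]
By Lemma~\ref{G}, \eqref{obs} is nonzero on $P(\xi^\tau)^\circ$. So no equivalence induces the identity.
\end{proof}

\begin{lemma}\label{nonspin}
Over an $8$-dimensional tower $M$ which is not spin, two rank $2$ bundles are isomorphic if they are isomorphic over $M^\circ$.
\end{lemma}
\begin{proof}
The obstruction to extending an isomorphism lies in $H^8(M;\pi_7(U(2)))=\Z_2$. Change the isomorphism on the $6$-cells by $u\otimes\nu'$, where $u\in H^6(M)$. This changes the obstruction by $(\Sq^2u)\,\nu'\eta_6+(c_1u)\langle\vartheta,\nu'\rangle$, where $\vartheta$ generates $\pi_1(U(2))$. The Samelson product $\langle\vartheta,\nu'\rangle=\langle\vartheta,\iota_3\rangle\circ\Sigma\nu'$ is a multiple of $\eta_3\circ\Sigma\nu'=0$. Finally $\Sq^2u=w_2(M)u$ is nonzero for some $u$.
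\end{proof}

\begin{proposition}\label{E}
The isomorphism $\sigma$ is induced by a homotopy equivalence if and only if $Y\ne H_0$, or $n$ is odd, or $n\equiv n'\pmod{16}$.
\end{proposition}
\begin{proof}
Put $Z=Z_Y(n,n')$, $Z'=Z_Y(n',n)$ and $k=m/2=(n'-n)/8$. We use the notation of Example~\ref{exchange}. By \eqref{xi},
\[
\hyp_a(L_z)=\hyp_a(1+k\kappa)\ \text{ on }Z,\qquad \hyp_b(L_x)=\hyp_b(1-k\kappa)\ \text{ on }Z'.
\]
Tensor the second equation with $L_z$, and use $\hyp_a(L_a)=\hyp_a(1)$. On $Z'^\circ$ we obtain
\begin{equation}\label{obsE}
\hyp_a(L_z)-\hyp_a(1+k\kappa)=k\hyp_a(\kappa L_z-\kappa)=[k\,\omega z].
\end{equation}
So $\sigma$ can be realized only if this class vanishes.

Conversely, suppose that it vanishes. Since $\hyp_0(L_z)=\hyp_0(L_{-z})$, we have
\[
\hyp_0(L_a)-\hyp_0(L_b)=\hyp_0\bigl((L_x-1)(L_z-L_{-z})\bigr).
\]
On $Z'^\circ$ the class $(L_x-1)(L_z-L_{-z})+2m\kappa$ has Chern character $m\,\omega x$. As $m$ is even, $\hyp_0$ kills it. Thus $\hyp_0(L_a)=\beta_{n'}-2m\hyp_0(\kappa)$ on $Z'^\circ$. The right side comes from $Y$ and has $c_2=n\omega$, so it is $\beta_n$.

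By Lemmas~\ref{G} and~\ref{nonspin}, $\beta_n$ pulls back to $L_a\oplus L_{-a}$ on $Z'$. This gives a map $g\colon Z'\to P(\beta_n)$ over $Y$ with $g^*a=a$. By \eqref{obsE} and the same two lemmas, $g^*\xi\cong L_x\oplus L_z$. So $g$ lifts to a map $Z'\to Z$ inducing $\sigma$. It is a homotopy equivalence by Whitehead's theorem.

It remains to decide when $[\omega z]\ne0$. We work mod $2$. Since $w_2(Z')=w_2(Y)+a$, a class $v\in H^2$ annihilates $(\Sq^2+a)H^4$ if and only if $v^2=w_2(Y)v$. Also $v\,\omega z\ne0$ if and only if $v=z+ex+t$ with $e\in\Z_2$ and $t\in H^2(Y)$. For such $v$ the equation $v^2=w_2(Y)v$ reads
\[
(1+e)x^2+n\omega=w_2(Y)(z+ex).
\]
The group $H^4$ is the direct sum of the spans of $\omega$, $x^2$, $xH^2(Y)$ and $zH^2(Y)$. So a solution exists exactly when $n$ is even and $Y$ is spin. Thus \eqref{obsE} is nonzero exactly when $k$ is odd, $n$ is even and $Y=H_0$.
\end{proof}

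One family requires an unstable argument.

\begin{proposition}\label{unstable}
Let $N=P(\beta_n)\times_YP(\beta_{n'})$, where $Y=S^2\times S^2$ and $n,n'$ are odd. No homotopy equivalence $N_1\to N_2$ induces the identity.
\end{proposition}
\begin{proof}
Let $Z$ be an even complex of dimension at most $8$ on which $\Sq^2\colon H^6\to H^8$ vanishes. Then $Z/Z^{(4)}$ is a wedge of spheres, and
\[
\Gamma(Z)=[Z/Z^{(4)},BS^3]=H^6(Z;\Z_2)\oplus H^8(Z;\Z_2).
\]
This decomposition is natural, because $\eta_3^4=0$. The $SU(2)$-bundles over $Z$ are the same as those over $K=Z/Z^{(2)}$. For connectivity reasons the diagonal $K\to K\times Z/Z^{(4)}$ compresses uniquely into the wedge. So $\Gamma(Z)$ acts naturally on $SU(2)$-bundles. We write the action as $\zeta+g$. Over a $6$-manifold, the top class acts by the twist.

\textbf{Claim 1.} \emph{If $\zeta$ is an $SU(2)$-bundle over $N_1$ and $c_2(\zeta)$ is an odd multiple of $\omega$, its stabilizer is $\{0,(\omega y+\omega y',1)\}$.} Here $y,y'$ are the tautological classes of $\beta_n,\beta_{n'}$.

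The complex $K$ is the mapping cone of a map from $5$-spheres and one $7$-sphere to $\bigvee S^4$. Hence the stabilizer is the image of $\pi_1(\mathrm{Map}_*(\bigvee S^4,BS^3),\zeta)=H^4(N_1;\Z_2)$ under the homomorphism of Barcus and Barratt \cite{BB}. Let $w=(w_i)$ be an element of this group, with $w_i\in\pi_5(BS^3)$. The $6$-cells contribute $\Sq^2w$.

Write the attaching class of the $8$-cell as $\sum\iota_i\circ b_i+\sum_{i<j}b_{ij}[\iota_i,\iota_j]$, and let $\zeta_i\in\pi_4(BS^3)$ be the restrictions of $\zeta$. By \cite{BB} the $8$-cell contributes
\[
\sum_i\bigl(w_i\circ\Sigma b_i+H(b_i)[\zeta_i,w_i]\bigr)+\sum_{i<j}b_{ij}\bigl([\zeta_i,w_j]+[w_i,\zeta_j]\bigr)\in\pi_8(BS^3)=\Z_2,
\]
where $H$ is the Hopf invariant. We have $\Sigma b_i\equiv H(b_i)\nu_5$ mod $2$. Both $\eta_3\nu_4$ and $\langle\iota_3,\eta_3\rangle=\nu'\eta_6$ are nonzero. Since $H(b_i)$ and $b_{ij}$ are the cup product coefficients, the sum equals $w^2+c_2(\zeta)w$.

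Let $t_1,t_2$ be the standard generators of $H^2(Y)$. Then $H^4(N_1)$ has the basis $\omega,\,t_iy,\,t_iy',\,yy'$. The map $w\mapsto(\Sq^2w,\,w^2+\omega w)$ sends $yy'$ to $(\omega y+\omega y',1)$ and kills the other basis elements. This proves Claim 1.

Now suppose that $f\colon N_1\to N_2$ is an equivalence inducing the identity. Let $\rho\colon N_1\to Y$ be the projection, and let $\rho'$ be $f$ followed by the projection of $N_2$.

\textbf{Claim 2.} \emph{There is $g\in\Gamma(N_1)$ such that $\rho'^*\beta_j=\rho^*\beta_j+g$ for all odd $j$.}

Pass from $\rho=(\rho_1,\rho_2)$ to $\rho'=(\rho_1',\rho_2')$ through $(\rho_1,\rho_2')$. At each step one coordinate is unchanged. Up to the equivalence $f$, this coordinate is a bundle projection onto $S^2$ with fibre $G=(S^2)^3$. So the two composites with $Y\to S^2\wedge S^2$ factor through the collapse onto $G_+\wedge S^2$. There they are suspensions of maps $e,e'\colon G_+\wedge S^1\to S^3$, which agree on cohomology.

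The space $G_+\wedge S^1$ is a wedge of spheres of odd dimension. So $\delta=e'-e$ is supported on the spheres of dimensions $5$ and $7$, and $2\delta=0$. The pull-backs of $\beta_j$ have classifying maps adjoint to $je$ and $je'=je+\delta$. Thus they differ by the element $\delta\in\Gamma(G_+\wedge S^2)$, which does not depend on $j$. Claim 2 follows by naturality.

The top classes of $X_1$ and $X_2$ are $\omega y'$ and $\omega y$. The tautological splittings on $N_1$ and $N_2$ therefore give
\[
\rho^*\beta_n+(\omega y',0)=L_y\oplus L_{-y}=\rho'^*\beta_n,\qquad
\rho^*\beta_{n'}=L_{y'}\oplus L_{-y'}=\rho'^*\beta_{n'}+(\omega y,0).
\]
By Claim 2, both $g+(\omega y',0)$ and $g+(\omega y,0)$ lie in the group of Claim 1. Hence so does $(\omega y+\omega y',0)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Both moves preserve the homotopy type, by Propositions~\ref{T} and~\ref{E}. Conversely, let $\varphi$ be induced by a homotopy equivalence, and apply Theorem~\ref{iso}. In cases (A), (B) and (D), these propositions show that $M$ and $M'$ are diffeomorphic or differ by one move. The same holds in case (C) if one of the towers is $N$, or if $M=N_1$, $M'=N_2$ and $N$ is symmetric.

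There remains the case of an equivalence $N_1\to N_2$ inducing the identity, where $N=P(\beta)\times_YP(\beta')$ and $Y\ne S^4$. Suppose that (T) applies to $\xi_1$. Then the identity is induced by equivalences $N\simeq N_1\simeq N_2$. By Proposition~\ref{T}, (T) applies to $\xi_2$ as well, and we are done.

Suppose that (T) does not apply to $\xi_1$. Then \eqref{noh} holds for some $v\in H^2(X_1)$, with $l=c_1(\beta)$. We derive a contradiction.

If $v$ can be chosen in $H^2(Y)$, we may assume that $c_2(\beta)$ is even. Then $\beta=\hyp_l(1+\mu)$ with $\mu\in\widetilde K(Y)$. The class \eqref{obs} vanishes on $X_2=P(\beta)$, hence on $N_2$. It is nonzero on $N_1^\circ$ by the proof of Proposition~\ref{T}. This is impossible.

Otherwise $v\equiv y'+v_0$ with $v_0\in H^2(Y)$. Comparing coefficients of $y'$ in \eqref{noh} gives $c_1(\beta')\equiv l$. Since $N$ is spin, $w_2(Y)=0$, so $Y=S^2\times S^2$. By assumption $c_2(\beta)$ is not of the form $u^2+lu\equiv lu$ mod $2$ with $u\in H^2(Y)$. Hence $l$ is even and $c_2(\beta)$ is odd. After tensoring with line bundles, $\beta=\beta_n$ and $\beta'=\beta_{n'}$ with $n$ odd. Then \eqref{noh} gives $n'\equiv n\pmod 2$. This contradicts Proposition~\ref{unstable}.
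\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
(1) The spin manifold $\Fl(\C^3)\times\CP^1$ is $P(\xi)\to\CP^2\times\CP^1$. Here $\xi$ is the quotient bundle of $\CP^2$, so $c_2(\xi)$ generates $H^4(\CP^2)$. Move (T) applies, with $h$ the generator of $H^2(\CP^1;\Z_2)$, and it changes $\alpha$.

(2) Use move (E) and \eqref{p1Z}.

(3) A ruled $8$-dimensional tower with $b_2=2$ has base $\CP^3$, where no nonzero $h$ satisfies $h^2=0$. The towers $Z_Y(n,n')$ have $b_2\ge3$. So no move applies when $b_2=2$, and homotopy equivalent towers of this kind are diffeomorphic. But $M_0(u)$ and $M_1(u)$ have different invariants $\alpha$.
\end{proof}

\end{document}
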